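\documentclass[aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cN}{{\cal N}}
\begin{document}
\allowdisplaybreaks

\title{Conformal gravity fluctuations around backgrounds that are not conformal to flat}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Amarasinghe, Phelps and Mannheim gave the general solution to the conformal gravity fluctuation equations around any background that is conformal to flat. In this paper we allow the background to have a nonzero Weyl tensor. We consider any background that is conformal to a type D Einstein space with nonzero cosmological constant. We show that every fluctuation is the sum of an Einstein gravity fluctuation, a conformal rescaling, and an explicit term built from two gauge invariant two-component fields, each of which obeys its own second-order equation. We then separate these equations in the Pleba\'nski-Demia\'nski geometry, with mass, rotation, NUT charge and acceleration all present. Earlier separations of non-Einstein spin two fields on rotating backgrounds are for zero acceleration. Our separation comes from writing the two quartic metric functions as determinants of $2\times 2$ matrices, and it leaves one first-order radial equation and one first-order angular equation, each with two components. We give the metric fluctuation explicitly and prove that the separated solutions are locally complete.
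\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

In \cite{APM} Amarasinghe, Phelps and Mannheim studied fluctuations in conformal gravity, the theory with action and equation of motion
\begin{eqnarray}
I_{\rm W}=-\alpha_g\int d^4x\,(-g)^{1/2}C_{\lambda\mu\nu\kappa}C^{\lambda\mu\nu\kappa},\qquad 4\alpha_gW_{\mu\nu}=T_{\mu\nu}.
\label{action}
\end{eqnarray}
Their main result is that around a background $\Omega^2(x)\eta_{\mu\nu}$ the fluctuation $\delta W_{\mu\nu}$ reduces to the square of the flat wave operator, whatever the function $\Omega(x)$. They also computed $\delta W_{\mu\nu}$ around an arbitrary background, but solved the resulting equation only when the background Weyl tensor vanishes. The later solutions of \cite{Mannheim2020,ALNM} are also for conformal to flat backgrounds. This restriction excludes every background that contains a black hole. Our purpose is to remove it for backgrounds that contain a rotating and accelerating mass, while still leaving $\Omega(x)$ arbitrary.

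Part of this problem is understood. Around an Einstein space with nonzero cosmological constant the six polarizations of conformal gravity split into two of Einstein gravity and four of a partially massless spin two field \cite{Maldacena,DJW}. On type D backgrounds the Einstein polarizations are governed by the separable Teukolsky equation \cite{Teukolsky,DF}, from whose solutions metric fluctuations can be built \cite{Wald,KC}. The difficulty lies in the other four. For static black holes they have been reduced to radial equations in \cite{BCP,RS,HLGC}. For rotating black holes, Dias and Santos recently separated the massive spin two equations in the Kerr geometry \cite{DS}, and Gray, Skoup\'y and Witzany separated spin two fields in the Kerr-NUT-(A)dS geometry by using its principal Killing-Yano tensor \cite{GSW}. These two papers are the closest to ours.

The rotating vacuum solution of conformal gravity found by Mannheim and Kazanas \cite{MK} is more general than Kerr-NUT-(A)dS. Its generic member is conformal to the Pleba\'nski-Demia\'nski metric with nonzero acceleration \cite{PD,GP}. That metric has a conformal Killing-Yano tensor, but the tensor is not closed \cite{KK}, so there is no principal tensor to work with. We show that the four non-Einstein polarizations separate nonetheless. To our knowledge this has not been done before for a background with acceleration.

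In Sec.~\ref{S2} we factorize the fluctuation equation without choosing a gauge. In Sec.~\ref{S3} we obtain its general solution, (\ref{general}), around a type D background and with a source. The decoupling used there adapts the treatment of spin $3/2$ fields in \cite{Guven,TdC}, and it acts on a field strength of the kind used in the chiral description of partially massless fields \cite{BDS}. In Sec.~\ref{S4} we derive the master equations (\ref{master}) and their separated solutions (\ref{ansatz}), which are our main result. In Sec.~\ref{S5} we prove that these solutions are locally complete. Appendix~\ref{SA} contains the coordinate calculation behind (\ref{master}).

\section{Fluctuations Around a Background that is Conformal to an Einstein Space}
\label{S2}

\subsection{General Formalism}

We take the background to be $\bar g_{\mu\nu}=\Omega^2(x)g_{\mu\nu}$, where $g_{\mu\nu}$ obeys $R_{\mu\nu}=3\alpha g_{\mu\nu}$. The background $W_{\mu\nu}$ then vanishes. As in \cite{APM}, on setting $\bar h_{\mu\nu}=\Omega^2h_{\mu\nu}$ we have $\delta\bar W_{\mu\nu}(\bar h)=\Omega^{-2}\delta W_{\mu\nu}(h)$, so it suffices to work around $g_{\mu\nu}$.

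We use the spinor conventions of \cite{PR}. The signature is $(+,-,-,-)$ and the scalar called $\Lambda$ in \cite{PR} equals $\alpha/2$. The tensor $W_{\mu\nu}$ is a numerical multiple of the Bach tensor
\begin{eqnarray}
B_{BCA'B'}=2\left(\nabla^A_{A'}\nabla^D_{B'}+\Phi^{AD}{}_{A'B'}\right)\Psi_{ABCD}.
\label{bach}
\end{eqnarray}
The fluctuation equation is therefore $\delta B_{\mu\nu}(h)=J_{\mu\nu}$, where $J_{\mu\nu}$ is a numerical multiple of $\Omega^2\delta\bar T_{\mu\nu}/\alpha_g$. As in \cite{APM} we treat the source as given, and it is traceless and conserved. We allow fields to be complex, with real solutions being obtained by taking real parts.

We write ${\cal E}_{\mu\nu}(h)=\delta(R_{\mu\nu}-3\alpha g_{\mu\nu})$ for the Einstein gravity fluctuation operator. We set $Z_{\mu\nu}(h)=2\delta\Phi_{\mu\nu}$, which is minus the traceless part of ${\cal E}_{\mu\nu}(h)$. Both vanish on coordinate transformations. The contracted Bianchi identity gives
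\begin{eqnarray}
\nabla^\mu Z_{\mu\nu}(h)=-\tfrac14\nabla_\nu\delta R,\qquad \delta R=g^{\mu\nu}{\cal E}_{\mu\nu}(h).
\label{bianchi}
\end{eqnarray}

\subsection{Three First-Order Operators}

It is useful to enlarge the space of traceless symmetric tensors to spinors $\psi_{BCA'B'}$ that are symmetric in $BC$ alone. We denote the parts that are symmetric and antisymmetric in $A'B'$ by $\psi^{(s)}$ and $\psi^{(a)}$. For such a $\psi$, for a vector $\zeta_{CB'}$, and for a spinor $\chi_{ABCB'}$ that is symmetric in $ABC$, we define
\begin{eqnarray}
(\grad\zeta)_{BCA'B'}&=&\nabla_{A'(B}\zeta_{C)B'},\qquad
(\curl\psi)_{ABCB'}=\nabla^{A'}_{(A}\psi_{BC)A'B'},\qquad
(\dv\chi)_{BCA'B'}=\nabla^A_{A'}\chi_{ABCB'},
\nonumber\\
(\Psi\psi)_{BCA'B'}&=&\Psi_{BC}{}^{DE}\psi_{DEA'B'},\qquad \cN=\dv\curl+\Psi.
\label{ops}
\end{eqnarray}
The index $B'$ is a spectator throughout. The tensor $(\grad\zeta)^{(s)}$ is the traceless part of $\nabla_{(\mu}\zeta_{\nu)}$, and for a conformal rescaling $Z(\rho g)=-\grad\nabla\rho$.

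The Bianchi identity $\nabla^D_{B'}\Psi_{ABCD}=(\curl\Phi)_{ABCB'}$ turns (\ref{bach}) into $B=2\cN\Phi$. Since the background $\Phi$ is zero we obtain
\begin{eqnarray}
\delta B(h)=\cN Z(h).
\label{BZ}
\end{eqnarray}
For the same reason the commutator $\Box_{AB}=\nabla_{E'(A}\nabla_{B)}^{E'}$ does not act on primed indices. The Ricci identity and $\nabla^A_{A'}\Psi_{ABCD}=0$ then give
\begin{eqnarray}
(\curl\grad\zeta)_{ABCB'}=-\Psi_{ABCD}\zeta^D{}_{B'},\qquad \cN\grad\zeta=0.
\label{Ngrad}
\end{eqnarray}

\subsection{Factorizing the Fluctuation Equation}

We now express $Z$ in terms of $\cN$. With $j_{CB'}(\psi)=\nabla^{DE'}\psi_{DCE'B'}$ we have
\begin{eqnarray}
(\curl\psi)_{ABCB'}=\nabla_A^{E'}\psi_{BCE'B'}+\tfrac23\epsilon_{A(B}j_{C)B'}.
\end{eqnarray}
We take the divergence and use $\nabla_{AA'}\nabla^A_{E'}=\frac12\epsilon_{A'E'}\Box+\Box_{A'E'}$. This gives
\begin{eqnarray}
\cN\psi=\left(-\tfrac12\Box+\Psi\right)\psi+\left(\bar\Psi-2\alpha\right)\psi^{(s)}+\tfrac23\grad j,
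\label{Nexp}
\end{eqnarray}
where $\bar\Psi$ acts on the primed pair of indices. The standard variation of the Ricci tensor and the Ricci identity for $\Box_{AB}$ give, respectively,
\begin{eqnarray}
Z(\psi)&=&\left(-\tfrac12\Box+\Psi+\bar\Psi-\alpha\right)\psi+(\grad j)^{(s)}\qquad {\rm if}\quad\psi=\psi^{(s)},
\nonumber\\
(\grad j)^{(a)}&=&\left(\tfrac14\Box-\tfrac12\Psi+\alpha\right)\psi\qquad {\rm if}\quad\psi=\psi^{(a)}.
\end{eqnarray}
On eliminating $\Box\psi$ by (\ref{Nexp}) in each case and adding, we find that any $\psi$ obeys
\begin{eqnarray}
Z(\psi^{(s)})=(\cN\psi)^{(s)}-\tfrac12(\cN\psi)^{(a)}+\alpha\psi+\tfrac13\grad\left[j(\psi^{(s)})-2j(\psi^{(a)})\right].
\label{key}
\end{eqnarray}
Eqs.~(\ref{BZ}) and (\ref{key}) are a version of the factorization given in \cite{DJW}. What we gain by allowing $\psi^{(a)}\neq0$ is the invariance (\ref{Ngrad}) under an arbitrary vector $\zeta$.

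\section{General Solution Around a Type D Background}
\label{S3}

\subsection{Decoupling of the Extreme Components}

We now take $g_{\mu\nu}$ to be of type D, so that $\Psi_{ABCD}=6\Psi_2o_{(A}o_B\iota_C\iota_{D)}$ with $o_A\iota^A=1$ and $\Psi_2\neq0$. The map $\Psi$ in (\ref{ops}) is then invertible. It has eigenvalue $\Psi_2$ on $o_Bo_C$ and $\iota_B\iota_C$, and eigenvalue $-2\Psi_2$ on $o_{(B}\iota_{C)}$. We call $\chi$ extreme if
\begin{eqnarray}
\chi_{ABCB'}=o_Ao_Bo_C\eta_{B'}+\iota_A\iota_B\iota_C\tilde\eta_{B'},
\label{extreme}
\end{eqnarray}
or equivalently if $\Psi_D{}^{ABC}\chi_{ABCB'}=0$. Any $\chi$ is uniquely the sum of an extreme part and a term $\Psi_{ABCD}\zeta^D{}_{B'}$. By (\ref{Ngrad}) the extreme part of $\curl Z(h)$ is thus invariant under both coordinate and conformal transformations of $h$.

Suppose that $\delta B(h)=J$. By (\ref{Ngrad}) there is a unique $\zeta$, found algebraically, for which $\psi=Z(h)-\grad\zeta$ has an extreme curl $\chi$. Moreover $\cN\psi=J$. Hence
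\begin{eqnarray}
\psi=\Psi^{-1}(J-\dv\chi),\qquad \curl\psi=\chi.
\label{cov}
\end{eqnarray}
We regard the first relation as the definition of $\psi$, and the second as a second-order equation for $\chi$.

Only the extreme part of this equation has content. To see this, we take any extreme $\chi$ and apply $\nabla^{BA'}$ to $\Psi\psi=J-\dv\chi$. The source is conserved, and the divergence of $\dv\chi$ is proportional to $\Box^{AB}\chi_{ABCB'}$, hence to $\Psi_C{}^{ABD}\chi_{ABDB'}=0$. We are left with $\Psi_C{}^{ABD}(\curl\psi)_{ABDB'}=0$, so $\curl\psi$ is automatically extreme.

Furthermore $\eta$ and $\tilde\eta$ do not mix. The Goldberg-Sachs theorem gives $o^Ao^B\nabla_{AA'}o_B=0$. The contribution of $\eta$ to $\psi$ is therefore proportional to $o_Bo_C$, and the curl of such a term vanishes on contraction with $o^Ao^Bo^C$. The same holds for $\tilde\eta$ with $o$ and $\iota$ exchanged. Thus (\ref{cov}) consists of one two-component equation for $\eta$ and one for $\tilde\eta$.

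\subsection{Recovering the Metric Fluctuation}

From now on we take $\alpha\neq0$. For a solution $h$ we apply (\ref{key}) to the symmetric tensor $Z=Z(h)$, and with (\ref{bianchi}) obtain
\begin{eqnarray}
Z(Z)=J+\alpha Z-\tfrac1{12}\grad\nabla\delta R.
\end{eqnarray}
The tensor $h_1=h-Z/\alpha+g\,\delta R/12\alpha$ therefore obeys $Z(h_1)=-J/\alpha$. By (\ref{bianchi}) the trace of ${\cal E}(h_1)$ is then a constant. Since ${\cal E}(g)=-3\alpha g$, we can remove it by adding a constant multiple of $g$ to $h_1$. Finally $Z=\psi^{(s)}+(\grad\zeta)^{(s)}$, and the last term is a coordinate transformation plus a conformal rescaling. We conclude that
\begin{eqnarray}
\bar h_{\mu\nu}=\Omega^2\left[h^E_{\mu\nu}+\frac1\alpha\psi^{(s)}_{\mu\nu}+\rho\,g_{\mu\nu}\right],\qquad {\cal E}_{\mu\nu}(h^E)=\frac1\alpha J_{\mu\nu}.
\label{general}
\end{eqnarray}

Conversely, let $\chi$ be any extreme solution to (\ref{cov}), let $h^E$ obey the equation in (\ref{general}), and let $\rho$ be any function. Then $\cN\psi=J$, and (\ref{key}) shows that $Z(h)$ differs from $\psi$ by a term of the form $\grad\zeta$. Hence $\delta B(h)=J$, and $\chi$ is the extreme part of $\curl Z(h)$.

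Thus (\ref{general}) is the general smooth solution on any connected region of the background. When $J=0$, the solutions modulo Einstein gravity fluctuations and conformal rescalings are in one to one correspondence with the extreme solutions to (\ref{cov}). No gauge has been chosen and no differential operator has been inverted, so the statement also holds across horizons.

\section{Fluctuations Around a Rotating and Accelerating Mass}
\label{S4}

\subsection{The Background}

The Pleba\'nski-Demia\'nski metric \cite{PD,GP} has a radial coordinate $r$, an angular coordinate $p$, and Killing coordinates $\tau$ and $\sigma$. Its real parameters are a mass $M$, a NUT parameter $n$, an acceleration $a_0$, two constants $c_0$ and $c_2$, and $\alpha$. To display its symmetry we set
\begin{eqnarray}
x=r,\qquad y=-ip,\qquad \beta=-ia_0,\qquad \tilde M=-in,\qquad x_\pm=x\pm y,\qquad \Sigma=x_+x_-,\qquad H=1+\beta xy.
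\end{eqnarray}
The metric is then
\begin{eqnarray}
ds^2&=&\frac1{H^2}\left[\frac X\Sigma(d\tau+y^2d\sigma)^2-\frac Y\Sigma(d\tau+x^2d\sigma)^2-\frac\Sigma Xdx^2+\frac\Sigma Ydy^2\right],
\nonumber\\
X(x)&=&c_0-2Mx+c_2x^2+2\beta\tilde Mx^3+(\beta^2c_0-\alpha)x^4,
\nonumber\\
Y(y)&=&c_0-2\tilde My+c_2y^2+2\beta My^3+(\beta^2c_0-\alpha)y^4,
\label{PDm}
\end{eqnarray}
with $X$, $Y$, $\Sigma$ and $H$ all being real. It has $\Psi_2=-m_0H^3/x_+^3$, where $m_0=M+\tilde M$, and we take $m_0\neq0$. The choice $\Omega=H$ gives the rotating vacuum metric of \cite{MK}, while $\beta=0$ gives Kerr-NUT-(A)dS. In the limit $m_0\to0$ the background becomes conformal to flat, and $\Omega$ can be chosen so that this limit is locally any Robertson-Walker geometry.

We introduce the operators
\begin{eqnarray}
&&k_x=x^2\partial_\tau-\partial_\sigma,\qquad D_x=\partial_x+\frac{k_x}X,\qquad E_x=X\partial_x-k_x,\qquad L_x=E_x-X',
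\nonumber\\
&&\hat D_x=HD_x-4\beta y,\qquad \hat L_x=HL_x+2\beta yX,\qquad \xi=\partial_\tau-\beta\partial_\sigma.
\label{DL}
\end{eqnarray}
The operators with subscript $y$ follow from $x\leftrightarrow y$, $X\leftrightarrow Y$. With $N=2\Sigma/H^2$ we use the principal null tetrad
\begin{eqnarray}
o^Ao^{A'}=D_x,\qquad o^A\iota^{A'}=D_y,\qquad \iota^A\iota^{A'}=-E_x/N,\qquad \iota^Ao^{A'}=-E_y/N.
\label{tetrad}
\end{eqnarray}
The primed dyad is not the complex conjugate of the unprimed one. This is permissible because all our equations are complex linear.

\subsection{Obtaining the Master Equations}

The isometry $(\tau,\sigma)\to(-\tau,-\sigma)$ exchanges the directions of $o^A$ and $\iota^A$. It maps the $\eta$ equation into the $\tilde\eta$ equation, and so we need only treat $\eta$. We set $J=0$ and
\begin{eqnarray}
(\eta_{0'},\eta_{1'})=-\frac{m_0H^5}{x_-^2x_+^3}(\cA,\cB).
\label{AB}
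\end{eqnarray}
In Appendix~\ref{SA} we show that (\ref{cov}) is equivalent to
\begin{eqnarray}
\hat D_x\cB-\hat D_y\cA&=&x_-\cQ,\qquad\qquad \hat D_x\cP+\hat L_y\cQ=(8\alpha x_+-6H\xi)\cA,
\nonumber\\
\hat L_x\cA-\hat L_y\cB&=&x_-\cP,\qquad\qquad \hat D_y\cP+\hat L_x\cQ=(8\alpha x_+-6H\xi)\cB,
\label{master}
\end{eqnarray}
where the two equations on the left define $\cP$ and $\cQ$. A source adds $2x_-^2x_+H^{-2}(\curl\Psi^{-1}J)_{111B'}$, with $B'=0',1'$, to the right-hand sides of the other two.

The traceless metric fluctuation $K_{\mu\nu}=\psi^{(s)}_{\mu\nu}$ that goes with a solution to (\ref{master}) is
\begin{eqnarray}
K_{\mu\nu}dx^\mu dx^\nu&=&\frac1{H^2x_-^2}\bigg[\Big(D_y\cB-\frac{2\cB}{x_+}\Big)\ell^2+\Big(D_x\cA-\frac{2\cA}{x_+}\Big)m^2
\nonumber\\
&&\qquad\qquad-\Big(D_x\cB+D_y\cA+\frac{2(\cA-\cB)}{x_-}-\frac{2(\cA+\cB)}{x_+}\Big)\ell\,m\bigg],
\nonumber\\
\ell&=&d\tau+y^2d\sigma-\frac\Sigma Xdx,\qquad m=d\tau+x^2d\sigma+\frac\Sigma Ydy.
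\label{K}
\end{eqnarray}

\subsection{Matrix Factorization of the Metric Functions}

We take $\beta\neq0$ and give the fields the dependence $e^{-i\omega\tau+i\kappa\sigma}$. Each of the operators $\hat D$ and $\hat L$ depends on both $x$ and $y$, so (\ref{master}) is not in separated form. We shall arrange for the unwanted dependence to cancel inside a contraction of two-component functions.

We first choose constants $\gamma$, $t_0$ and $t_2$ that obey
\begin{eqnarray}
\gamma t_2=-i\omega,\qquad \gamma t_0=-i\kappa,\qquad t_+t_-=-\alpha,\qquad{\rm where}\quad t_\pm=t_2\pm\beta t_0.
\label{gt}
\end{eqnarray}
These conditions require $\gamma^2=(\omega^2+a_0^2\kappa^2)/\alpha$. They can be met whenever this number is nonzero, and also when $\omega=\kappa=0$. In particular they can be met for all real $\omega$ and $\kappa$. With $t(x)=t_0+t_2x^2$ we then have $k_x=\gamma t(x)$, $k_y=\gamma t(y)$ and $\xi=\gamma t_+$.

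By (\ref{gt}) the quartic $F=t^2-X$ is
\begin{eqnarray}
F(x)=\sum_{i=0}^4F_ix^i=(t_0^2-c_0)(1+\beta^2x^4)+2Mx+(2t_0t_2-c_2)x^2-2\beta\tilde Mx^3.
\end{eqnarray}
Comparison with (\ref{PDm}) shows that the same quartic determines $Y$, since
\begin{eqnarray}
t(y)^2-Y(y)=\beta^2y^4F(-1/\beta y).
\label{inv}
\end{eqnarray}

Next we choose traceless $2\times2$ matrices $v_0$, $v_1$ and $v_2$ such that $v(x)=v_0+v_1x+v_2x^2$ squares to $F(x)$ times the unit matrix. Such matrix square roots are a classical device in the theory of hyperelliptic curves \cite{Mumford}. The condition on the $v_i$ is
\begin{eqnarray}
\tfrac12(v_iv_j+v_jv_i)=
\begin{pmatrix}F_0&F_1/2&(F_2-\lambda)/2\\F_1/2&\lambda&F_3/2\\(F_2-\lambda)/2&F_3/2&F_4\end{pmatrix}_{ij}.
\label{gram}
\end{eqnarray}
The number $\lambda$ is free, and it will be the separation constant. For $\lambda\neq0$ an explicit choice is
\begin{eqnarray}
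v=\begin{pmatrix}q_0&q_1\\q_2&-q_0\end{pmatrix},\qquad q_0=\lambda^{1/2}x+\frac{F_1+F_3x^2}{2\lambda^{1/2}},\qquad q_1q_2=F-q_0^2.
\end{eqnarray}
Here $F-q_0^2$ is even in $x$, so $q_1$ and $q_2$ can each be taken to be at most linear in $x^2$. If $v$ is a solution then so is $-v$. The determinant of (\ref{gram}) is a cubic in $\lambda$ with leading term $-\lambda^3/4$, so the $v_i$ are linearly independent for all but at most three values of $\lambda$.

We now define
\begin{eqnarray}
U(x)=t(x)+v(x),\qquad V(y)=t(y)+\tilde v(y),\qquad \tilde v(y)=\beta y^2v(-1/\beta y)=\beta v_0y^2-v_1y+v_2/\beta,
\end{eqnarray}
and set $\bar U=t-v$ and $\bar V=t-\tilde v$. By (\ref{inv}) we have both $\bar UU=\det U=X$ and $\bar VV=\det V=Y$. Direct differentiation gives
\begin{eqnarray}
&&HU'-2\beta yU=f_x+w,\qquad HV'-2\beta xV=f_y-w,
\nonumber\\
&&f_x=2t_2x-2\beta t_0y,\qquad f_y=2t_2y-2\beta t_0x,\qquad w=-2\beta yv_0+(1-\beta xy)v_1+2xv_2.
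\label{w}
\end{eqnarray}
The separation rests on the fact that one and the same traceless matrix $w(x,y)$ appears in both relations.

\subsection{Separating the Master Equations}

Let the two-component columns ${\bf r}(x)$ and ${\bf s}(y)$ obey the ordinary differential equations
\begin{eqnarray}
U\left(\frac d{dx}+\frac{\gamma t(x)}X\right){\bf r}=(U'+\gamma){\bf r},\qquad
V\left(\frac d{dy}+\frac{\gamma t(y)}Y\right){\bf s}=(V'+\gamma){\bf s},
\label{ode}
\end{eqnarray}
and set ${\bf R}=U{\bf r}$ and ${\bf S}=V{\bf s}$. Then $D_x{\bf R}=(2U'+\gamma){\bf r}$. Also, since $L_x=XD_x-2k_x-X'$,
\begin{eqnarray}
L_x{\bf r}=\left[\bar U(U'+\gamma)-\gamma(U+\bar U)-\bar UU'-\bar U'U\right]{\bf r}=-(\bar U'+\gamma){\bf R}.
\end{eqnarray}
The same relations hold in $y$. With (\ref{w}) they become
\begin{eqnarray}
\hat D_x{\bf R}&=&(2f_x+2w+\gamma H){\bf r},\qquad \hat L_x{\bf r}=-(f_x-w+\gamma H){\bf R},
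\nonumber\\
\hat D_y{\bf S}&=&(2f_y-2w+\gamma H){\bf s},\qquad \hat L_y{\bf s}=-(f_y+w+\gamma H){\bf S}.
\label{hat}
\end{eqnarray}

We write ${\bf r}\wedge{\bf s}=r_1s_2-r_2s_1$ and take
\begin{eqnarray}
(\cA,\ \cB,\ \cP,\ \cQ)=e^{-i\omega\tau+i\kappa\sigma}\left({\bf r}\wedge{\bf S},\ \ {\bf R}\wedge{\bf s},\ \ -2t_+{\bf R}\wedge{\bf S},\ \ 4t_+{\bf r}\wedge{\bf s}\right).
\label{ansatz}
\end{eqnarray}
Since $w$ is traceless, $(w{\bf r})\wedge{\bf s}=-{\bf r}\wedge w{\bf s}$. Thus $w$ cancels from each of the four master equations. With the exponential factor suppressed, (\ref{hat}) gives
\begin{eqnarray}
\hat D_x\cB-\hat D_y\cA&=&2(f_x-f_y)\,{\bf r}\wedge{\bf s},\qquad\ \
\hat D_x\cP+\hat L_y\cQ=-t_+[4(f_x+f_y)+6\gamma H]\cA,
\nonumber\\
\hat L_x\cA-\hat L_y\cB&=&-(f_x-f_y)\,{\bf R}\wedge{\bf S},\qquad
\hat D_y\cP+\hat L_x\cQ=-t_+[4(f_x+f_y)+6\gamma H]\cB.
\end{eqnarray}
Now $f_x-f_y=2t_+x_-$ and $f_x+f_y=2t_-x_+$, while $t_+t_-=-\alpha$ and $\gamma t_+=\xi$. These four equations are therefore exactly (\ref{master}).

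This is our main result. For every solution to (\ref{ode}), the tensor $\Omega^2K_{\mu\nu}$ given by (\ref{K}) and (\ref{ansatz}) obeys $\delta\bar W_{\mu\nu}=0$ around the background $\Omega^2g_{\mu\nu}$, for arbitrary $\Omega(x)$. By Sec.~\ref{S3}, it is the sum of an Einstein gravity fluctuation and a gauge transformation only if $\cA=\cB=0$. The two signs of $v$ and the two fields $\eta$ and $\tilde\eta$ give four families of solutions, matching the four non-Einstein polarizations. A product of two-component radial and angular functions is also used in the recent separation of the Kerr-Newman perturbation equations \cite{Zhao}.

\subsection{The Case of Zero Acceleration}

When $\beta=0$ we have $H=1$, and (\ref{master}) takes the form of the massive Dirac equation in the Kerr geometry. It then yields to the scalar ansatz of Chandrasekhar \cite{Chandra}. With $\mu^2=8\alpha$ we take $R_1(x)$ and $R_2(x)$ to obey
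\begin{eqnarray}
D_xR_1=\left(\mu x+\frac{3i\omega}\mu+\lambda\right)R_2,\qquad L_xR_2=\left(\mu x+\frac{3i\omega}\mu-\lambda\right)R_1,
\label{kerr}
\end{eqnarray}
and $S_1(y)$ and $S_2(y)$ to obey the same equations in $y$. Substitution shows that
\begin{eqnarray}
(\cA,\ \cB,\ \cP,\ \cQ)=e^{-i\omega\tau+i\kappa\sigma}\left(R_2S_1,\ \ R_1S_2,\ \ \mu R_1S_1,\ \ \mu R_2S_2\right)
\label{kerr2}
\end{eqnarray}
solves (\ref{master}) for all $\omega$ and $\kappa$. This is the background on which spin two fields were separated by other means in \cite{GSW}.

\section{Completeness of the Separated Solutions}
\label{S5}

It remains to show that (\ref{ansatz}) does not just give a special class of solutions. We fix $\omega$, $\kappa$ and a solution to (\ref{gt}), and work near a point $(x_0,y_0)$ at which $XYH\Sigma\neq0$. There (\ref{master}) can be solved for the $x$ derivatives of $\cA$, $\cB$, $\cP$ and $\cQ$. An analytic solution is thus determined by its values on $x=x_0$. Since $t_+\neq0$, we may equivalently use the data
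\begin{eqnarray}
\Theta(y)=\left(\frac{\cQ}{4t_+},\ \cA;\ \ \frac{t(x_0)\cQ}{4t_+}-\cB,\ t(x_0)\cA+\frac{\cP}{2t_+}\right).
\end{eqnarray}
For a separated solution $\Theta=({\bf r}\wedge{\bf s},\,{\bf r}\wedge{\bf S};\ {\bf r}\wedge v{\bf s},\,{\bf r}\wedge v{\bf S})$, with ${\bf r}$ and $v$ evaluated at $x_0$.

\subsection{The Angular Operator}

The second line of (\ref{hat}) says that on the pair $({\bf s},{\bf S})$ multiplication by $w$ agrees with an operator ${\cal W}$ that does not contain $v$. This operator, and a matrix ${\cal Y}$ that we also need, are
\begin{eqnarray}
{\cal W}=\begin{pmatrix}f_y+\frac12\gamma H&-\frac12\hat D_y\\-\hat L_y&-f_y-\gamma H\end{pmatrix},\qquad
{\cal Y}=\begin{pmatrix}0&\frac12\\Y&0\end{pmatrix}.
\end{eqnarray}
From $w=Hv'-2\beta yv$ and (\ref{gram}) we obtain
\begin{eqnarray}
H\partial_yw=\beta xw-2\beta v,\qquad w^2=\lambda H^2+c,\qquad c=H^2(2F_3x+4F_4x^2)-2\beta yHF'+4\beta^2y^2F.
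\end{eqnarray}
Applying ${\cal W}$ a second time therefore gives
\begin{eqnarray}
\left[{\cal W}^2+\beta x{\cal Y}{\cal W}-2\beta v{\cal Y}-c\right]({\bf s},{\bf S})=\lambda H^2({\bf s},{\bf S}).
\end{eqnarray}
We contract this relation with ${\bf r}\wedge$ and with ${\bf r}\wedge v$. We let ${\cal W}$ and ${\cal Y}$ act on each of the two pairs in $\Theta=(\Theta_1;\Theta_2)$, and set ${\cal V}(\Theta_1;\Theta_2)=(\Theta_2;F(x_0)\Theta_1)$. The result is
\begin{eqnarray}
{\cal K}\Theta=\lambda\Theta,\qquad {\cal K}=H^{-2}\left[{\cal W}^2+\beta x_0{\cal Y}{\cal W}-2\beta{\cal V}{\cal Y}-c\right].
\label{eig}
\end{eqnarray}
The operator ${\cal K}$ depends on neither $v$ nor $\lambda$. It is a $4\times4$ ordinary differential operator with leading term $\frac12Y\partial_y^2$, so for each $\lambda$ (\ref{eig}) has eight independent local solutions.

All eight come from separated solutions when the $v_i$ are linearly independent. A solution to (\ref{eig}) is fixed by the values of $\Theta$ and ${\cal W}\Theta$ at $y_0$. For a separated solution these eight numbers are ${\bf r}\wedge v^iw^jV^k{\bf s}$ with $i,j,k\in\{0,1\}$, and by a triangular change we may replace $V$ by $\tilde v$. The values ${\bf r}(x_0)$ and ${\bf s}(y_0)$ are arbitrary. If the separated solutions for $v$ and $-v$ did not span all eight dimensions, a nontrivial combination of the products $v^iw^j\tilde v^k$ would vanish for both signs of $v$. Its even and odd parts would then vanish separately.

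However, the determinant of $(v,w,\tilde v)$ with respect to $(v_0,v_1,v_2)$ is $H^3/\beta$, so $v$, $w$ and $\tilde v$ form a basis of the traceless matrices. The even products $1$, $vw$, $v\tilde v$, $w\tilde v$ are then independent, because the traceless parts of the last three are the cross products of a basis. The odd products $v$, $w$, $\tilde v$, $vw\tilde v$ are independent because the last one has nonzero trace. Hence no such combination exists, and every solution to (\ref{eig}) is the data of a finite sum of separated solutions.

\subsection{Expansion of an Arbitrary Solution}

Let $\Theta$ be holomorphic near $y_0$. We choose a $\lambda_0$ at which the $v_i$ are independent and set ${\cal K}_0={\cal K}-\lambda_0$. Let ${\cal I}$ be the right inverse of ${\cal K}_0$ whose values vanish to second order at $y_0$. Then
\begin{eqnarray}
\Theta^{(n)}=\Theta-{\cal I}^n{\cal K}_0^n\Theta
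\end{eqnarray}
is annihilated by ${\cal K}_0^n$. On a fixed smaller disk, Cauchy estimates on $2n$ nested disks give $|{\cal K}_0^n\Theta|\leq C_1^{n+1}(2n)!$. The operator ${\cal I}$ is a Volterra operator whose kernel is bounded by $C_2|y-y'|$. Iterating it along the segment from $y_0$ to $y$ gives
\begin{eqnarray}
|\Theta-\Theta^{(n)}|\leq\frac{C_2^n|y-y_0|^{2n}}{(2n)!}\,C_1^{n+1}(2n)!.
\end{eqnarray}
Thus $\Theta^{(n)}\to\Theta$ uniformly on a small enough disk.

Now let $\Theta_\lambda$ run over eight solutions to (\ref{eig}) whose initial values form a fixed basis. At $\lambda_0$ we have ${\cal K}_0\partial_\lambda^i\Theta_\lambda=i\,\partial_\lambda^{i-1}\Theta_\lambda$. The derivatives with $i<n$ therefore span the $8n$-dimensional kernel of ${\cal K}_0^n$. They are uniform limits of difference quotients. Hence $\Theta$ is a uniform limit of finite sums of solutions to (\ref{eig}) with $\lambda$ near $\lambda_0$, and so of data of finite sums of separated solutions. By the linear Cauchy-Kovalevskaya theorem the corresponding solutions to (\ref{master}) converge uniformly on a complex neighborhood of $(x_0,y_0)$. All their derivatives then converge on a smaller one.

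When $\beta=0$, the angular version of (\ref{kerr}) is already an eigenvalue problem for a first-order operator with invertible leading coefficient. Since $R_1(x_0)$ and $R_2(x_0)$ are arbitrary, sums of the solutions (\ref{kerr2}) give any two of its eigenfunctions as data for the pairs $(\cP/\mu,\cB)$ and $(\cA,\cQ/\mu)$. The same argument then applies, with $2n$ replaced by $n$ in the estimates.

Analyticity is automatic in the stationary region, where $X$ and $Y$ are positive. The principal part of (\ref{master}) consists of two $2\times2$ blocks, each with determinant $\pm H^2(X\partial_r^2+Y\partial_p^2)$. The system is thus elliptic with analytic coefficients, and its smooth solutions are analytic.

We conclude that near each point of the stationary region, every smooth solution to $\delta B(h)=0$ with the given $\omega$ and $\kappa$ is the sum of three terms. The first is an Einstein gravity fluctuation and the second is a conformal rescaling. The third is a limit, with all derivatives, of finite sums of the separated fluctuations (\ref{K}) and of their counterparts for $\tilde\eta$. The same holds for analytic solutions near any point at which $XYH\Sigma\neq0$.

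\subsection{Summary of the Calculation}

Conformal invariance removes $\Omega(x)$, and (\ref{BZ}) and (\ref{key}) factorize the fluctuation equation. On a type D background the general solution is (\ref{general}), with the non-Einstein part being carried by the gauge invariant fields $\eta$ and $\tilde\eta$. In the geometry (\ref{PDm}) each of them obeys (\ref{master}), which reduces to the ordinary differential equations (\ref{ode}). These take the place that the flat space fourth-order wave equation has in \cite{APM}, and the metric follows from (\ref{K}) by one differentiation.

Our results have the following limits. We have assumed $\alpha\neq0$, since for $\alpha=0$ the Einstein and non-Einstein polarizations do not split as in (\ref{general}). With acceleration present, the complex frequencies $\omega=\pm ia_0\kappa\neq0$ are excluded by (\ref{gt}). Type D metrics that arise from (\ref{PDm}) only as singular limits are covered by Sec.~\ref{S3}, but we have not written out their separated solutions. Finally, our completeness statement is local. We have not imposed boundary conditions at the horizons or on the axes, and we make no claim about stability.

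\appendix

\section{Derivation of the Master Equations}
\label{SA}

\subsection{The Spin Connection}

We set $e=1/x_-$, $a=\beta y/H$ and $b=\beta x/H$. These obey
\begin{eqnarray}
\partial_xa=-a^2,\qquad\partial_yb=-b^2,\qquad\partial_ya=\partial_xb=e(b-a)-ab,\qquad \frac{a+b}{x_+}=e(b-a).
\label{abe}
\end{eqnarray}
We denote the primed dyad by $(o',\iota')$, and set $\Gamma=\frac12X'-X/x_+-\frac12X(e-a)$ and $\tilde\Gamma=\frac12X'-\frac12X(e+a)$. The connection of the tetrad (\ref{tetrad}) is
\begin{align}
\nabla_{D_x}o&=\tfrac12(e-3a)o,&\nabla_{D_x}\iota&=-\tfrac12(e-3a)\iota-\frac YN\Big(\frac1{x_+}-b\Big)o,
\nonumber\\
\nabla_{E_x}o&=-\Gamma o-N\Big(\frac1{x_+}-b\Big)\iota,&\nabla_{E_x}\iota&=\Gamma\iota,
\nonumber\\
\nabla_{D_x}o'&=-\tfrac12(e+a)o',&\nabla_{D_x}\iota'&=\tfrac12(e+a)\iota'-(e+b)o',
\nonumber\\
\nabla_{E_x}o'&=-\tilde\Gamma o'-Y(e+b)\iota',&\nabla_{E_x}\iota'&=\tilde\Gamma\iota'.
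\label{conn}
\end{align}
The $y$ derivatives follow from the exchange $x\leftrightarrow y$, $X\leftrightarrow Y$, $o'\leftrightarrow\iota'$, $\iota\to-\iota$, under which $a\leftrightarrow b$, $e\to-e$ and $N\to-N$. To confirm (\ref{conn}), one notes that it preserves the normalization of both dyads and has no torsion. Indeed it reproduces $[D_x,E_x]=X'D_x-4x\partial_\tau$ and its $y$ analog, and makes the other four commutators vanish.

\subsection{The Unprimed Indices}

Until the next subsection we let $\nabla$ act only on the spectator index $B'$, which we suppress. The values $A'=0',1'$ go with the directions $D_x,D_y$. From (\ref{conn}) we obtain
\begin{eqnarray}
[\dv(ooo\,\eta)]_{BCA'}&=&-o_Bo_C\,G_1^{-1}(\nabla_{D_x},\nabla_{D_y})(G_1\eta),\qquad G_1=x_-^{3/2}x_+H^{-11/2},
\nonumber\\
{[\curl(oo\,z)]_{111}}&=&-\frac1{NG_2}\left[(\nabla_{E_x}-\tfrac12X')(G_2z_{0'})-(\nabla_{E_y}-\tfrac12Y')(G_2z_{1'})\right],\qquad G_2=x_-^{3/2}x_+^2H^{-5/2}.
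\end{eqnarray}
We write $u=(x_-H)^{-1/2}(\cA,\cB)$, so that (\ref{AB}) reads $G_1\eta=-m_0u/x_+^2$. The first relation in (\ref{cov}) becomes
\begin{eqnarray}
\psi_{BCA'}=o_Bo_C\,G_2^{-1}x_+^4(\nabla_{D_x},\nabla_{D_y})(u/x_+^2).
\label{psi}
\end{eqnarray}
The second becomes ${\cal O}u=0$, where
\begin{eqnarray}
{\cal O}u=-NG_2(\curl\psi-\chi)_{111}/x_+^2=\frac1{x_+^2}\left[(\nabla_{E_x}-\tfrac12X')x_+^4\nabla_{D_x}-(\nabla_{E_y}-\tfrac12Y')x_+^4\nabla_{D_y}\right]\frac u{x_+^2}-\frac{2m_0x_-H}{x_+^2}u.
\end{eqnarray}
We move the powers of $x_+$ through the derivatives. For this we use
\begin{eqnarray}
XD_x-E_x-YD_y+E_y=2\Sigma\,\partial_\tau,\qquad
\frac{X'-Y'}{x_+}-\frac{2(X-Y+m_0x_-H)}{x_+^2}=\frac{X''-Y''}6,
\label{ids}
\end{eqnarray}
which follow from (\ref{DL}) and (\ref{PDm}). The result is
\begin{eqnarray}
{\cal O}=(\nabla_{E_x}-\tfrac12X')\nabla_{D_x}-(\nabla_{E_y}-\tfrac12Y')\nabla_{D_y}+4x_-\nabla_\tau+\tfrac16(X''-Y'').
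\label{O}
\end{eqnarray}

\subsection{The Spectator Index}

With the factor $(x_-H)^{-1/2}$ removed, (\ref{conn}) acts on the pair $(\cA,\cB)$ as
\begin{eqnarray}
\nabla_{D_x}(\cA,\cB)&=&\left(D_x\cA,\ \ D_x\cB+(e+b)\cA-(e+a)\cB\right),
\nonumber\\
\nabla_{D_y}(\cA,\cB)&=&\left(D_y\cA+(e-b)\cA-(e-a)\cB,\ \ D_y\cB\right),
\nonumber\\
\nabla_{E_x}(\cA,\cB)&=&\left([E_x+\tfrac12X'-(e+a)X]\cA+(e+b)Y\cB,\ \ [E_x-\tfrac12X']\cB\right),
\nonumber\\
\nabla_{E_y}(\cA,\cB)&=&\left([E_y-\tfrac12Y']\cA,\ \ [E_y+\tfrac12Y'+(e-b)Y]\cB-(e-a)X\cA\right).
\label{spec}
\end{eqnarray}
The one-forms obtained by lowering the index of $D_x$ and $D_y$ are $\ell/H^2$ and $m/H^2$. Inserting the first two lines of (\ref{spec}) into (\ref{psi}) and symmetrizing therefore gives (\ref{K}).

We obtain $\nabla_\tau$ from (\ref{spec}) and the first relation in (\ref{ids}). With (\ref{abe}), the $0'$ component of $(x_-H)^{1/2}{\cal O}u$ is then ${\cal T}+I_1\cA$, where
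\begin{eqnarray}
{\cal T}&=&\left[E_xD_x-(e+a)XD_x-L_yD_y-(e-b)L_y\right]\cA+\left[(e+b)YD_x+(e-a)L_y+2e(a-2b)Y\right]\cB,
\nonumber\\
I_1&=&4x_-\partial_\tau+2ebY+\tfrac16(X''-Y'')+\left[2(e+a)X-2(e-b)Y-X'-Y'\right]/x_+.
\end{eqnarray}
On the other hand, the definitions of $\cP$ and $\cQ$ in (\ref{master}) give
\begin{eqnarray}
\frac{x_-}{H^2}(\hat D_x\cP+\hat L_y\cQ)&=&(D_x-3a-e)\left[(L_x+2aX)\cA-(L_y+2bY)\cB\right]
\nonumber\\
&&+\left(L_y+(3b+e)Y\right)\left[(D_x-4a)\cB-(D_y-4b)\cA\right].
\end{eqnarray}
We expand this using (\ref{abe}), $D_xL_x=E_xD_x-4x\partial_\tau-X''$ and $L_x=XD_x-2k_x-X'$. It equals ${\cal T}+I_2\cA$, with the same ${\cal T}$ and with
\begin{eqnarray}
I_2=(3a+e)(2k_x+X')-(3b+e)(2k_y+Y')-4x\partial_\tau-X''+2aX'-(8a^2+2ae)X+(8b^2+4be)Y.
\end{eqnarray}

It remains to evaluate $I_1-I_2$. Its derivative terms are $6x_-\partial_\tau-6(ak_x-bk_y)=6x_-\xi/H$. The other terms are linear in $X$ and $Y$. With $\theta=ax=by=1-1/H$, a monomial $x^i$ in $X$ and a monomial $y^i$ in $Y$ contribute, respectively,
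\begin{eqnarray}
&&x^{i-2}\left[\tfrac76i(i-1)-5i\theta+8\theta^2\right]+\frac{x^i}\Sigma(2+4\theta-2i),
\nonumber\\
&&y^{i-2}\left[-\tfrac16i(i-1)+3i\theta-8\theta^2\right]-\frac{y^i}\Sigma(2+4\theta-2i),
\end{eqnarray}
where $i$ here is an integer. By (\ref{PDm}) the pair $(X,Y)$ is a combination of five pairs. The pairs $(x^2,y^2)$, $(-x,\beta y^3)$ and $(\beta x^3,-y)$ contribute zero. The pair $(1,1)$ contributes $-8\beta^2\Sigma/H^2$, and the pair $(x^4,y^4)$ contributes $8\Sigma/H^2$. The constant $c_0$ thus cancels, and
\begin{eqnarray}
I_1-I_2=\frac{x_-}{H^2}(6H\xi-8\alpha x_+).
\end{eqnarray}
Hence
\begin{eqnarray}
(\curl\psi-\chi)_{1110'}=-\frac{H^2}{2x_-^2x_+}\left[\hat D_x\cP+\hat L_y\cQ-(8\alpha x_+-6H\xi)\cA\right].
\end{eqnarray}
The $1'$ component follows from the exchange $x\leftrightarrow y$, $X\leftrightarrow Y$, $\cA\leftrightarrow\cB$. This exchange preserves (\ref{spec}), $\cP$ and $\cQ$, and reverses the signs of both ${\cal O}$ and $x_-$. This establishes (\ref{master}), together with the source term quoted after it.

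\end{document}
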